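\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\an}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\bf Classification and generic divergence of\\[2pt] volume-preserving Hopf-zero normal forms}\\[10pt]
Claude. Autonomous unpublished manuscript
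\end{center}

\begin{abstract}
The formal volume-preserving classification of divergence-free Hopf-zero singularities is carried out with no condition on the nonlinear terms. Outside a set of infinite codimension, the complete invariants are the class of a planar function with finite Milnor number $\mu$ and $2\mu$ power series in one variable. This extends the infinite level normal form of Gazor and Mokhtari and corrects its phase component. The convergence problem is then considered. For any prescribed finite jet, a generic analytic divergence-free system has no convergent Poincar\'e--Dulac normal form, even if transformations that do not preserve volume are allowed. For the systems of Gazor and Mokhtari with leading term $x^{p+1}$, a unique normal form is given that is always Gevrey of order $1/p$. For a generic system this order is exact.

\medskip\noindent{\it Keywords}: Hopf-zero singularity; Volume-preserving; Unique normal form; Divergence; Gevrey series.

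\medskip\noindent{\it 2020 Mathematics Subject Classification}: 34C20, 37G05, 32S65.
\end{abstract}

\section{Introduction}

Divergence-free vector fields form a Lie algebra on which the volume-preserving transformations act. Near an equilibrium this action raises two questions. Which Taylor coefficients cannot be removed? When the vector field is analytic, do the remaining coefficients form a convergent series? We study both questions for the Hopf-zero singularity, that is, for an equilibrium in $\R^3$ with eigenvalues $0,\pm i$.

Simplest normal forms of this singularity have been computed under nonvanishing conditions on the quadratic terms; see \cite{AFG,CWY,GMS,GM2}. The closest work is that of Gazor and Mokhtari \cite{GM}. Following the method of Baider and Sanders \cite{BS}, they treated the divergence-free systems in which $y^2+z^2$ occurs in the equation for $\dot x$. Mokhtari \cite{Mo} treated a $\mathbb Z_2$-equivariant family with a nonzero cubic term. She also described the Hamiltonian form of the amplitude equations, for which see also \cite{MW}.

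Convergence was examined numerically in \cite{GM}, with no conclusion for the infinite level. Gevrey estimates and optimal truncations for the first level are due to Iooss and Lombardi \cite{IL}, and summability results to De Maesschalck and Kristiansen \cite{DK}. Divergence of a normal form is a stronger property than divergence of the normalizing transformation. For nonresonant Birkhoff normal forms it was established by Gong \cite{Go}, Krikorian \cite{Kr} and Fayad \cite{Fa}, after the dichotomy of P\'erez-Marco \cite{PM}. Our problem is resonant and has no small divisors, and its classical normal form is far from unique.

With $u=(y^2+z^2)/2$, every divergence-free Hopf-zero system can be formally reduced to
\begin{equation}\label{sys}
\dot x=H_u,\qquad \dot u=-H_x,\qquad \dot\theta=g(x,u),
\end{equation}
where $g(0)=1$ and
\begin{equation}\label{Hexp}
H=uh=uA(x)+u^2\kappa(x,u),\qquad \kappa(0)=c,\qquad A=\alpha x^m+\cdots .
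\end{equation}
Here $\alpha\ne0$ and $m=p+1\ge2$, or else $A=0$ and $m=\infty$. The main theorem of \cite{GM} assumes $c\neq0$ and $m<\infty$.

Section \ref{S2} sets up the transformation group and introduces invariants defined by residues. Section \ref{S3} solves the formal equivalence problem for all $H$ and $g$, relative to the classical equivalence problem for the planar function $H$. For square-free $H$, Theorem \ref{sqfree} gives a unique normal form, which converges whenever \eqref{sys} does. For $c\ne0$ and $m<\infty$ we obtain the unique normal form
\begin{equation}\label{NF}
\dot x=\frac{2cu+\alpha x^m}{a(x)},\qquad
\dot u=-\frac{m\alpha x^{m-1}u}{a(x)},\qquad
\dot\theta=\frac{b(x)}{a(x)},
\end{equation}
with invariant density $a$, where $a=\sum a_nx^n$ and $b=\sum b_nx^n$ have no terms with $n\equiv-1 \pmod{2m}$. Section \ref{S4} contains examples. One of them shows that some phase terms removed in \cite[Theorem 3.5]{GM} cannot be removed.

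The last two sections concern analytic systems that need not have rotational symmetry. In Section \ref{S5} we prove that \eqref{NF} always satisfies
\[
|a_n|+|b_n|\le C^n n^{n/p}.
\]
In Section \ref{S6} we prove that the exponent $1/p$ is generically exact (Theorem \ref{sharp}). We also prove that, for every prescribed finite jet, \emph{all} classical normal forms of a generic system diverge (Theorem \ref{div}). The exact Gevrey order for $c=0$ is not determined here.

Three ideas are borrowed. Classifying area forms by their classes in the Brieskorn module goes back to Fran\c coise \cite{Fr} and Varchenko \cite{Va}; see Kourliouros \cite{Ko} for boundary singularities. The upper bound uses averaging in the manner of Neishtadt \cite{Ne}. The use of polynomial dependence on parameters in divergence problems is due to Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}. To this we add an exact formula for a second variation of the normal form, which is the source of the divergence.

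\section{Volume-preserving vector fields and their residues}\label{S2}

Put
\[
\zeta=\frac{z+iy}{\sqrt2}=\sqrt u\,e^{i\theta},\qquad
\Theta=z\partial_y-y\partial_z=\partial_\theta,\qquad
\omega=dx\wedge du,\qquad \Omega=\omega\wedge d\theta .
\]
Up to sign, $\Omega$ is the standard volume form. Let $\V$ be the set of real formal divergence-free vector fields that vanish at the origin and have linear part $\Theta$. Two of them are \emph{equivalent} if they are conjugate by a formal volume-preserving map with identity linear part. A general volume-preserving conjugacy differs from such a map by a linear map commuting with $\Theta$.

A field is \emph{symmetric} if it commutes with $\Theta$. A \emph{classical normal form} of $v$ is any symmetric field with linear part $\Theta$ that is formally conjugate to $v$. It need not be divergence-free.

Let $R=\R[[x,u]]$, with maximal ideal $\mm$, and let $\HH$ be the ideal $(u^2,ux^2)$. We write
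\[
X_H=H_u\partial_x-H_x\partial_u,\qquad v_{H,g}=X_H+g\Theta\qquad(H\in\HH,\ g\in1+\mm).
\]
The image of the derivation $X_H$ is denoted by $X_HR$, and the $N$-jet of $v$ by $j^Nv$. Let $\D$ be the group of formal maps $(x,u)\mapsto(\xi,U)$ with $\xi-x\in(x^2,u)$ and $U-u\in u\mm$. Its Lie algebra is the $R$-module
\[
\dd=(x^2,u)\,\partial_x+u\mm\,\partial_u .
\]
If $x,u$ have weights $1,2$, then $\dd$ raises weights, so $\exp:\dd\to\D$ is bijective. A \emph{shear} of $\R^3$ is a map $\mathrm{id}+\lambda^de$, where $d\ge2$, $e$ is a vector, and $\lambda$ is a linear form with $\lambda(e)=0$. It preserves volume and has a polynomial inverse.

\begin{lem}\label{first}
\textup{(i)} Every $v\in\V$ is equivalent to some $v_{H,g}$. The coefficients of $x^iu^j$ in $H$ and $g$ can be taken to be polynomials of degree at most $i+2j$ in the Taylor coefficients of $v$. For every $N$ there is a finite composition $\Psi$ of shears with $j^N\Psi^*v=j^Nv_{H,g}$.

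\textup{(ii)} A formal conjugacy between symmetric fields with linear part $\Theta$ has the form
\begin{equation}\label{map}
(x,u,\theta)\mapsto\big(\psi(x,u),\ \theta+\varphi(x,u)\big),
\end{equation}
where $\psi$ is an element of $\D$ composed with a scaling of $x$ and $u$. Its linear part is the identity exactly when $\psi\in\D$ and $\varphi$ can be taken in $\mm$.
\end{lem}

\begin{proof}
The homogeneous divergence-free fields of degree $d$ form an irreducible $SL_3(\R)$-module. They therefore have a basis of fields $\lambda^de$ with $\lambda(e)=0$; compare \cite{An}. On this space $\ad\Theta$ is semisimple. Hence the Poincar\'e--Dulac procedure can be run with shears along fixed bases. It is polynomial in the coefficients and commutes with dilations, which gives the degree bound. A symmetric field is $f_1\partial_x+uf_2\partial_u+g\Theta$ with $f_1,f_2,g\in R$. It lies in $\V$ exactly when it is some $v_{H,g}$.

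In (ii), $\Theta$ is the semisimple part of both fields, so the conjugacy preserves it. The conjugacy thus sends $x$ to an element of $R$, and $\zeta$ to $\zeta$ times a unit of $\C[[x,u]]$.
\end{proof}

It is convenient to let the volume form vary. A \emph{triple} $(H,a,b)$, with $H\in\HH$ and $a,b\in1+\mm$, stands for the volume form $a\Omega$ together with the field
\[
v=a^{-1}(X_H+b\Theta),\qquad\text{for which}\qquad i_v(a\Omega)=dH\wedge d\theta+b\,\omega .
\]
The pullback of this triple by \eqref{map} is given by
\begin{equation}\label{act}
\tilde H=H\circ\psi,\qquad \tilde a\,\omega=\psi^*(a\omega),\qquad
\tilde b\,\omega=\psi^*(b\omega)-X_{\tilde H}(\varphi)\,\omega .
\end{equation}
Triples related in this way with $\psi\in\D$ are called \emph{equivalent}. The new coordinate $\int_0^xa\,dx$ reduces $a$ to $1$. By Lemma \ref{first}, the equivalence classes in $\V$ are therefore the equivalence classes of triples, with $v_{H,g}$ corresponding to $(H,1,g)$. The numbers $c,m,\alpha$ in \eqref{Hexp} are invariants.

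We use two results of Mattei and Moussu \cite{MM}. Let $P\in\C[[x,u]]$ vanish at the origin and not be a proper power.
\begin{itemize}
\item[(M1)] If $dK\wedge dP=0$, then $K\in\C[[P]]$.
\item[(M2)] If $P$ is a first integral of a nonzero convergent planar vector field, then $\ell(P)$ converges for some $\ell\in t\C[[t]]$ with $\ell'(0)\ne0$.
\end{itemize}

For $f\in\C((x))((u))$, let $\Res f=\Res(f\omega)$ be the coefficient of $x^{-1}u^{-1}$. The residue of an exact form is zero. For a triple with $m<\infty$ define
\[
I(t)=\sum_{n\ge0}I_nt^n,\quad I_n=\Res\frac{a}{H^{n+1}},\qquad\quad
J(t)=\sum_{n\ge0}J_nt^n,\quad J_n=\Res\frac{b}{H^{n+1}} .
\]

\begin{lem}\label{res}
The series $I$ and $J$ are unchanged by \eqref{act}, also when $\psi$ includes a scaling. They converge if the triple converges.
\end{lem}

\begin{proof}
Scalings preserve the residue of a $2$-form. For $V\in\dd$ we have $(\exp V)^*=\sum L_V^k/k!$. This sum converges coefficientwise, and its terms with $k\ge1$ produce exact forms. The form $H^{-n-1}dH\wedge d\varphi$ is exact as well. This proves invariance. If $H$ and $f$ converge, $\Res(fH^{-n})$ is a Cauchy integral over a torus $|x|=\eps$, $|u|=\eps'$ with $\eps'\ll\eps\ll1$. Hence
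\begin{equation}\label{cauchy}
|\Res(fH^{-n})|\le C^n\sup|f|,
\end{equation}
the supremum being taken over the torus.
\end{proof}

Suppose that $I-I_0$ has finite order $\nu$. Define $S(t)=t+\cdots$ and $\Lambda(t)=\sum\Lambda_nt^n$ by
\begin{equation}\label{Lam}
I=I_0+I_\nu S^\nu,\qquad J=\Lambda\circ S .
\end{equation}

\begin{prop}\label{obstr}
Let $v\in\V$ have $m,\nu<\infty$. If some classical normal form of $v$ converges, then $\Lambda$ converges.
\end{prop}

\begin{proof}
Let $Z+\tilde g\Theta$ be this normal form, with $Z$ planar. By Lemmas \ref{first} and \ref{res}, it is the field of a formal triple $(\tilde H,\tilde a,\tilde b)$ with the same $I$ and $J$ as $v$. Here $\tilde a(0)=\tilde b(0)$ may be any nonzero number. Since $u$ divides $\tilde H$ exactly once, (M2) gives a convergent series $H^*=\ell(\tilde H)$. Put $a^*=\ell'(\tilde H)\tilde a$ and $b^*=\ell'(\tilde H)\tilde b$. Both converge, because $a^*Z=X_{H^*}$ and $b^*=a^*\tilde g$. So the series $I^*,J^*,\Lambda^*$ of $(H^*,a^*,b^*)$ converge.

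For each Laurent series $Q(t)$ we have $\Res(Q(\tilde H)\tilde a)=\Res_{t=0}Q(t)I(t)$. Taking $Q=\ell'\ell^{-n-1}$ gives $I^*=I\circ\ell^{-1}$. Likewise $J^*=J\circ\ell^{-1}$. It follows that $\Lambda(t)=\Lambda^*(\ell'(0)t)$.
\end{proof}

\section{The infinite level classification}\label{S3}

For $F\in R$ let $\an_F=\{V\in\dd: V(F)=0\}$. This is an $R$-module. The isotropy group of $F$ in $\D$ is $\exp\an_F$, since $\log\psi^*$ is a power series in $\psi^*-1$.

\begin{lem}\label{moser}
\textup{(i)} For $V\in\dd$ and $b\in R$, there is $f\in R$ with $(\exp V)^*(b\omega)=\big(b+\dv(fV)\big)\omega$.

\textup{(ii)} Let $a,\tilde a\in1+\mm$. An element of $\exp\an_F$ carries $\tilde a\omega$ to $a\omega$ if and only if $\tilde a-a\in\dv\an_F$.
\end{lem}

\begin{proof}
For (i), take $f\omega=\int_0^1(\exp sV)^*(b\omega)\,ds$. This also gives necessity in (ii). Conversely, let $\tilde a-a=\dv V$ with $V\in\an_F$, and put $a_s=a+s(\tilde a-a)$. The flow $\psi_s$ of $-V/a_s$ preserves $F$ and satisfies $\frac{d}{ds}\psi_s^*(a_s\omega)=0$. This is Moser's argument.
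\end{proof}

By \eqref{act}, equivalent triples have functions $H$ in the same $\D$-orbit. It thus suffices to compare triples with the same $H$. The next theorem does so in all cases.

\begin{thm}\label{general}
Consider two triples $T=(H,a,b)$ and $\tilde T=(H,\tilde a,\tilde b)$.

\textup{(i)} Let $H\ne0$, and write $H=\pm P^d$ with $d$ maximal. Equivalence requires $\tilde a-a\in\dv\an_H$. When this holds, $\tilde T$ can be transformed so that $\tilde a=a$. After that, $T$ and $\tilde T$ are equivalent if and only if
\[
\tilde b\,\omega\equiv\exp(a^{-1}X_K)^*(b\omega)\pmod{(X_HR)\,\omega}
\]
for some $K\in\HH\cap\operatorname{span}_\R\{P,\dots,P^{d-1}\}$. For $d=1$ the condition is $\tilde b-b\in X_HR$.

\textup{(ii)} Let $H=0$. Equivalence requires $g=b/a$ and $\tilde g=\tilde b/\tilde a$ to lie in the same $\D$-orbit. When $g=\tilde g$, the triples are equivalent if and only if $\tilde a-a\in\dv\an_g$.
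\end{thm}

\begin{proof}
Part (ii) and the assertions on $\tilde a$ follow from \eqref{act} and Lemma \ref{moser}. The maps in $\D$ that preserve both $H\neq0$ and $a\omega$ are the $\exp V$ with $V(H)=0$ and $\dv(aV)=0$. By (M1), these $V$ are the fields $a^{-1}X_K$ with $K\in\HH\cap\R[[P]]$. They commute with each other. If $K\in P^d\R[[P]]$, then $X_K$ is a multiple of $X_H$. Since $\dv(fX_H)=X_H(f)$, Lemma \ref{moser}(i) shows that such a $K$ does not change $b$ modulo $X_HR$. Only the terms of $K$ of degree less than $d$ in $P$ remain.
\end{proof}

Outside a set of infinite codimension, $H$ is square-free. Equivalently, its Milnor number $\mu=\dim R/(H_x,H_u)$ is finite. We then use the theorem of Brieskorn and Sebastiani together with its formal counterpart \cite{Br,Se,Ma1}. Let $\mathcal O\subset R$ be the ring of convergent series.
\begin{itemize}
\item[(B)] If $H\in\mathcal O\cap\HH$ has $\mu<\infty$, then $\mathcal O/X_H\mathcal O$ is a free $\R\{H\}$-module of rank $\mu$, and $R/X_HR$ is its $H$-adic completion.
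\end{itemize}
The real statement follows from the complex one by taking real parts. Any monomials $e_1,\dots,e_\mu$ that form a basis of $R/(HR+X_HR)$ form a basis of both modules. In particular, $\mathcal O\cap X_HR=X_H\mathcal O$.

\begin{thm}\label{sqfree}
The $\D$-orbit of a square-free $H\in\HH$ contains a polynomial. Fix one, $H_*$, and monomials $e_1,\dots,e_\mu$ for $H_*$ as above. Then every triple $(H,a,b)$ is equivalent to exactly one triple of the form
\[
\Big(H_*,\ \sum_{i=1}^\mu a^{(i)}(H_*)\,e_i,\ \sum_{i=1}^\mu b^{(i)}(H_*)\,e_i\Big),\qquad a^{(i)},b^{(i)}\in\R[[t]].
\]
If $(H,a,b)$ converges, then these $2\mu$ series converge, and the equivalence can be chosen analytic.
\end{thm}

\begin{proof}
Since $H_x=uh_x$, the ideal $(h_x,H_u)$ contains some $\mm^k$. Choose $f\in\mm^{k+2}$ such that $H+uf$ is a polynomial, and put $H_s=uh_s=H+suf$. By Nakayama's lemma, the ideal $(\partial_xh_s,\partial_uH_s)$ does not depend on $s$. We can therefore write
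\[
-f=f_1\partial_xh_s+f_2\partial_uH_s,
\]
with $f_1,f_2\in\mm^2$ depending smoothly on $s$. The flow of $f_1\partial_x+f_2u\partial_u\in\dd$ carries $H$ to $H+uf$. It is analytic if $H$ converges. By truncating a formal map first, we see that two convergent square-free functions in one $\D$-orbit are related by an analytic element of $\D$.

Now let $H=H_*$. The series $H_x$ and $H_u$ are coprime and $X_H\in\dd$. Hence $\an_H$ consists of the multiples of $X_H$, and $\dv\an_H=X_HR$. Lemma \ref{moser} and \eqref{act} give
\begin{equation}\label{crit}
(H,a,b)\sim(H,\tilde a,\tilde b)\iff \tilde a-a\in X_HR\ \text{ and }\ \tilde b-b\in X_HR .
\end{equation}
Existence, uniqueness and convergence of the normal form now follow from (B). For convergent triples the differences lie in $X_H\mathcal O$. The flow in Lemma \ref{moser} and the phase shift $\varphi$ can then be taken analytic.
\end{proof}

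We turn to the case $c\ne0$, $m<\infty$. Give $x,u$ the weights $1,m$. The part of $H$ of lowest weight is
\[
H_0=cu^2+\alpha ux^m .
\]
It is square-free, and $X=X_{H_0}$ raises weights by $p$. Let $\CC$ be the space of series in $x$ that have no term $x^n$ with $n\equiv-1\pmod{2m}$.

\begin{lem}\label{proj}
We have $R=\CC\oplus XR$. The projection $\pi$ onto $\CC$ satisfies $\pi(x^iu^j)=\lambda_{ij}x^{i+mj}$ with $|\lambda_{ij}|\le C^j$.
\end{lem}

\begin{proof}
For $j\geq 1$, computing $X(x^{i+1}u^{j-1})$ gives
\[
x^iu^j\equiv-\frac{\alpha}{2c}\cdot\frac{i+1-m(j-1)}{i+1}\;x^{i+m}u^{j-1}\pmod{XR}.
\]
Apply this relation $j$ times. At the $k$-th application the second fraction has modulus at most $mj/k$, and $(mj)^j/j!\le(me)^j$. This gives the bound, and shows that $x^n$ spans the cokernel of $X$ in weight $n$.

The space of weight $n$ has dimension $\lfloor n/m\rfloor+1$, and $\ker X=\R[[H_0]]$ by (M1). So the cokernel in weight $n$ has dimension
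\[
\lfloor n/m\rfloor-\lfloor (n-p)/m\rfloor+\begin{cases}1,&2m\mid n-p,\\0,&\text{otherwise.}\end{cases}
\]
This is $0$ if $2m\mid n+1$ and $1$ otherwise.
\end{proof}

\begin{thm}\label{explicit}
Let $v\in\V$ have $c\ne0$ and $m<\infty$.

\textup{(i)} The class of $v$ contains exactly one triple $(H_0,a,b)$ with $a,b\in\CC$. Its field is \eqref{NF}.

\textup{(ii)} The class of $v$ contains exactly one $v_{H,g}$ with $H=cu^2+uA(x)$, $A/x^m\in\CC$ and $g\in\CC$.
\end{thm}

\begin{proof}
In the notation of \eqref{Hexp}, define $\psi=(\xi,U)\in\D$ by
\begin{equation}\label{psi}
U=u\Big(\frac{\kappa}{c}\Big)^{1/2},\qquad
\xi=x\Big(\frac{A}{\alpha x^m}\Big)^{1/m}\Big(\frac{\kappa}{c}\Big)^{-1/(2m)} .
\end{equation}
Then $H=H_0\circ\psi$. By \eqref{crit} and Lemma \ref{proj}, part (i) holds with
\begin{equation}\label{ab}
a=\pi\big(\det D\psi^{-1}\big),\qquad b=\pi\big((g\circ\psi^{-1})\det D\psi^{-1}\big).
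\end{equation}
Let $A=\sum A_nx^n$ and $g=\sum g_nx^n$ be as in (ii). For $n\geq1$ with $n\not\equiv-1\pmod{2m}$, these formulas give
\[
a_n=-\frac{n+1}{m\alpha}A_{m+n}+\cdots,\qquad b_n=g_n+\cdots .
\]
The first remainder involves only earlier coefficients of $A$. The second involves only $A$ and earlier coefficients of $g$. Hence $(A,g)\mapsto(a,b)$ is bijective.
\end{proof}

\section{Examples}\label{S4}

\begin{exm}
Theorem \ref{explicit}(ii) is in the style of \cite{GM}, and its amplitude equations agree with those found there. In the arXiv version of \cite[Theorem 3.5]{GM}, the terms $x^{p+q+2mk}$ of $g$ are also removed, where $q$ is the order of $g-1$ and $k\geq 0$. Uniqueness shows that this is not possible. For instance, the system
\[
\dot x=y^2+z^2+x^2,\qquad \dot y=zg-xy,\qquad \dot z=-yg-xz,\qquad g=1+x+x^2,
\]
has $p=q=1$, and the term $x^2$ of $g$ cannot be removed within this style. Rescaling the variables or time only multiplies it by a nonzero constant. The generators used for this step in \cite{GM} have the form $f(H)X_H$. They change $g$ by $X_H(f(H)g)$, which a phase shift already achieves.
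\end{exm}

\begin{exm}
Let $c=0$ and $m=2$. The Morse lemma with the parameter $u$ reduces $H$ to $\alpha ux^2+f(u)$. If $f\ne0$, a further map in $\D$ gives $H_*=\alpha ux^2+\gamma u^{k+1}$ with $k\ge2$ and $\gamma\neq0$. Here $\mu=k+2$. Since $H_*$ is quasi-homogeneous, $H_*R+X_{H_*}R$ lies in the Jacobian ideal, and equals it because both have codimension $\mu$. Theorem \ref{sqfree} therefore applies with the basis $1,u,\dots,u^k,x$.
\end{exm}

\begin{exm}
Let $c\ne0$ and $m=\infty$. Then $H$ reduces to $cu^2$, for which $\dv\an_H=\mm$, $X_HR=uR$ and $P\notin\HH$. Theorem \ref{general} gives the unique normal form $\dot x=2cu$, $\dot u=0$, $\dot\theta=g(x)$.
\end{exm}

\section{Optimal truncation and Gevrey bounds}\label{S5}

In this section $c\neq 0$ and $m<\infty$, and $a_n,b_n$ are the coefficients in \eqref{NF}. Give $x,\zeta,\bar\zeta$ the weights $1,m/2,m/2$. The weight of a monomial field is the weight of its coefficient minus that of the differentiated variable. For a function or a field, let $\|\cdot\|_r$ be the sum of $|\text{coefficient}|\,r^{\text{weight}}$ over its monomials. The letter $C$ denotes varying constants independent of $n$.

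\begin{lem}\label{uniform}
There are $\eps,C>0$, depending only on $H_0$, with the following property. If $\|H-H_0\|_r\le\eps r^{2m}$ and $\|g\|_r\le2$, then the normal form of $v_{H,g}$ satisfies $|a_n|+|b_n|\le C^nr^{-n}$ for $n\ge1$. In particular, \eqref{NF} converges when $H$ and $g$ do.
\end{lem}

\begin{proof}
Replacing $(H,g)$ by $\big(r^{-2m}H(rx,r^mu),\,g(rx,r^mu)\big)$ multiplies $a_n$ and $b_n$ by $r^n$. So let $r=1$. For small $\eps$, the map \eqref{psi} is holomorphic and close to the identity on the unit bidisc. The arguments of $\pi$ in \eqref{ab} are then uniformly bounded on a fixed smaller bidisc. Cauchy's estimates and Lemma \ref{proj} finish the proof.
\end{proof}

\begin{thm}\label{upper}
For every analytic $v\in\V$ with $c\ne0$ and $m=p+1<\infty$, there is $C$ such that
\[
|a_n|+|b_n|\le C^nn^{n/p}\qquad(n\ge1).
\]
\end{thm}

\begin{proof}
By Lemma \ref{first} we may assume that $v=g\Theta+X_H+w_0$. Here $H$ and $g$ are polynomials, and $w_0$ is analytic with only nonlinear terms of weight at least $p+1$. For small $r$,
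\[
\|g-1\|_r\le Cr,\quad \|H-H_0\|_r\le Cr^{2m+1},\quad \|X_H\|_r\le Cr^p,\quad \|w_0\|_r\le Cr^{p+1}.
\]

Let $w$ be divergence-free with zero mean over $\theta$. Set
\[
Y_0=g^{-1}(\ad\Theta)^{-1}w,\qquad Y=Y_0+g^{-1}\,\Theta^{-1}\big(Y_0(g)\big)\,\Theta,
\]
where the inverses are taken with zero mean. Then $[g\Theta,Y]=w$. Taking divergences gives $\Theta(\dv Y)=0$, and so $\dv Y=0$ because its mean is zero. The nonzero eigenvalues of $\Theta$ and $\ad\Theta$ on monomials have modulus at least $1$, and $g$ is a fixed polynomial. Hence $\|Y\|_r\le C\|w\|_r$. The lowest weight and the lowest degree of $Y$ are at least those of $w$.

Fix $n$, and compute modulo fields of weight greater than $n+p$. All exponents are then $O(n)$. For fields of nonnegative weight this gives
\begin{equation}\label{bracket}
\|[V,W]\|_r\le Cn\|V\|_r\|W\|_r .
\end{equation}
We construct equivalent fields $g\Theta+Z_k+w_k$ with $Z_k$ symmetric, starting from $Z_0=X_H$. Let $\langle w_k\rangle$ be the mean of $w_k$. Solve $[g\Theta,Y]=w_k-\langle w_k\rangle$ and apply $e^{\ad Y}$. The result has $Z_{k+1}=Z_k+\langle w_k\rangle$ and
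\[
w_{k+1}=(e^{\ad Y}-1)(Z_k+w_k)-\sum_{j\ge1}\frac{(\ad Y)^j}{(j+1)!}\big(w_k-\langle w_k\rangle\big).
\]
Each step raises the lowest weight of $w_k$ by at least $p$. As long as $n\|w_k\|_r\le1$, \eqref{bracket} gives
\[
\|w_{k+1}\|_r\le Cn\big(\|Z_k\|_r+\|w_k\|_r\big)\|w_k\|_r .
\]
Choose $r^p=\eta/n$, with $\eta$ small and independent of $n$. By induction, $\|w_k\|_r\le2^{-k}\|w_0\|_r$ and $\|Z_k-X_H\|_r\le2\|w_0\|_r$.

After finitely many steps $w_k$ vanishes in the truncation. We obtain a polynomial field $v_{\tilde H,\tilde g}$ with $\|v_{\tilde H,\tilde g}-v_{H,g}\|_r\le Cr^{p+1}$. Its $x$-component and the imaginary part of $\dot\zeta/\zeta$ give
\[
\|\tilde H-H_0\|_r\le Cr^{2m+1},\qquad \|\tilde g-1\|_r\le Cr .
\]
Continuing the normalization without truncation affects only weights above $n+p$. By \eqref{psi} and \eqref{ab}, these terms do not enter $a_n$ or $b_n$. For large $n$, Lemma \ref{uniform} now gives $|a_n|+|b_n|\le C^n(n/\eta)^{n/p}$.
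\end{proof}

\section{Radius of convergence}\label{S6}

Let $\B$ be the set of $v\in\V$ whose Taylor coefficients are absolutely summable. It is a Banach affine space with the $\ell^1$ norm $\|\cdot\|$. Every analytic element of $\V$ lies in $\B$ after a dilation. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

We first show that bounds for the invariants on an open set imply bounds for their second derivatives at a symmetric field. We then compute these derivatives.

\begin{lem}\label{degree}
Among fields with given $m,\alpha,\nu,I_0,I_\nu$, the number $\Lambda_n$ is given by a polynomial of degree $O(n)$ in the Taylor coefficients of $v$. Among fields with given $m,\alpha$ and $c\ne0$, the same is true of $a_n$.
\end{lem}

\begin{proof}
Call a weighted series \emph{tame} if, for some $D$, its coefficients of weight $k$ are polynomials of degree at most $Dk$ in the coefficients of $v$. Products of tame series are tame with the same $D$. So are arbitrary powers of a tame series with constant term $1$. Maps that multiply each coordinate by such a series form a group, and they preserve tameness under substitution.

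Give $x,u$ the weights $1,m+1$. By Lemma \ref{first}, $g$ and the Laurent series $H/(\alpha x^mu)$ are tame, and all their terms other than $1$ have positive weight. The numbers $I_n$ and $J_n$ are constant multiples of coefficients of weight $O(n)$ in products of powers of these two series. Thus $S/t$ and $J-J_0$ are tame series in $t$, and so is $\Lambda-J_0$.

With the weights $1,m$, the series $\kappa/c$ and $A/(\alpha x^m)$ are tame. By \eqref{psi} and \eqref{ab}, so is $a$.
\end{proof}

\begin{lem}\label{extrap}
Let $\Gamma(\sigma)\in\V$ be polynomial in $(x,y,z)$ and in $\sigma\in\R$. Let $\mathcal S$ be the set of $v\in\B$ that have the same $N$-jet as some $\Gamma(\sigma)$. Let $P_n$, $n\ge1$, be polynomials of degree $O(n)$ in the Taylor coefficients. Suppose that $|P_n|\le M_n$ on a fixed neighborhood in $\mathcal S$ of a point $v_1$ with $j^Nv_1=j^N\Gamma(0)$. Then
\[
\big|d^2P_n\big(\Gamma(1)\big)(w_1,w_2)\big|\le C^nM_n\|w_1\|\|w_2\|
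\]
for all complex divergence-free polynomial fields $w_1,w_2$ with zero $N$-jet.
\end{lem}

\begin{proof}
Let $w$ be real and divergence-free, with $j^Nw=0$ and $\|w\|\le2$. The path
\[
\Gamma(\sigma)+(1-\sigma)\big(v_1-\Gamma(0)\big)+\sigma w
\]
lies in $\mathcal S$. It lies in the given neighborhood for $|\sigma|\le\sigma_0$, with $\sigma_0$ independent of $w$. Along the path, $P_n$ is a polynomial in $\sigma$ of degree $O(n)$. Chebyshev's extremal inequality at $\sigma=1$ gives $|P_n(\Gamma(1)+w)|\le C^nM_n$. For real unit vectors $w_1,w_2$, put $w=\eps_1w_1+\eps_2w_2$ and apply Markov's inequality in each $\eps_i\in[-1,1]$. The general case follows by bilinearity.
\end{proof}

Let $v_0=v_{H,g}$ be a polynomial field with $m<\infty$. Take $f=\zeta^2\hat f$ and $F=\bar\zeta^2\hat F$, where $\hat f,\hat F\in\C[x,u]$ vanish to high order. Let $V$ be $u\partial_u$ or $x\partial_x+mu\partial_u$. Define polynomial fields $w_\pm$ by
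\begin{equation}\label{wpm}
i_{w_+}\Omega=dH\wedge df,\qquad w_-=FV+\frac{1}{2i}\dv(FV)\,\Theta .
\end{equation}
They are divergence-free and satisfy $[\Theta,w_\pm]=\pm2iw_\pm$. Put $k=w_-(H)=FV(H)$. The equation $v_0(\phi)=f$ has a unique formal solution of the form $\phi=\zeta^2\hat\phi(x,u)$, since it reads
\begin{equation}\label{coh}
X_H(\hat\phi)+(2ig-h_x)\hat\phi=\hat f .
\end{equation}

\begin{lem}\label{second}
Modulo $\eps_+^2$ and $\eps_-^2$, the field $v_0+\eps_+w_++\eps_-w_-$ is equivalent to $v_{H+\eps\delta H,\,g+\eps\delta g}$, where $\eps=\eps_+\eps_-$ and
\[
\delta H=-2ik\phi .
\]
The corresponding variations of the residues are
\[
\delta I_n=2i(n+1)\Res\frac{k\phi}{H^{n+2}},\qquad
\delta J_n=(n+1)\Res\frac{kf}{H^{n+2}} .
\]
\end{lem}

\begin{proof}
Define $Y_+$ by $i_{Y_+}\Omega=dH\wedge d\phi$. Since $v_0$ preserves $H$ and $\Omega$, we have $[v_0,Y_+]=w_+$. The operator $\ad v_0$ is invertible on the formal divergence-free fields with $\ad\Theta=-2i$. So we can also solve $[v_0,Y_-]=w_-$. Applying $e^{\eps_+\ad Y_+}$ and then $e^{\eps_-\ad Y_-}$ gives the symmetric field $v_0+\eps[Y_+,w_-]$.

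Write $k=k_1e^{-2i\theta}$ and $\phi=\phi_1e^{2i\theta}$ with $k_1,\phi_1\in\C[[x,u]]$. Then
\begin{align*}
i_{[Y_+,w_-]}\Omega&=-L_{w_-}(dH\wedge d\phi)=-dk\wedge d\phi-dH\wedge d\big(w_-(\phi)\big)\\
&=-2i\,d(k\phi)\wedge d\theta-dk_1\wedge d\phi_1-dH\wedge d\big(w_-(\phi)\big).
\end{align*}
The first term gives $\delta H$, and hence $\delta I_n$. The other two terms form $\delta g\,\omega$. The last one is a phase shift and does not contribute to $J_n$. The form $d(H^{-n-1}k_1\,d\phi_1)$ has zero residue, so
\[
-\Res\frac{dk_1\wedge d\phi_1}{H^{n+1}}=(n+1)\Res\frac{k_1X_H(\phi_1)}{H^{n+2}} .
\]
The variation of $H$ adds $(n+1)\Res(2igk_1\phi_1H^{-n-2})$ to $\delta J_n$. Finally, $k_1(X_H+2ig)\phi_1=kf$.
\end{proof}

Invariance of $\Lambda_n$ and $a_n$ under transformations fixing a sufficiently high jet is a polynomial identity. It therefore holds for complex coefficients, and modulo $\eps_\pm^2$. Consequently, the variation $\delta P$ of such an invariant $P$ in Lemma \ref{second} equals $d^2P(v_0)(w_+,w_-)$.

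\begin{thm}\label{div}
Fix any finite jet of an element of $\V$. A generic $v\in\B$ with this jet has no convergent classical normal form. That is, no formal diffeomorphism conjugates $v$ to a convergent rotationally symmetric field with linear part $\Theta$.
\end{thm}

\begin{proof}
\emph{Step 1: the invariant $\Lambda$ is defined on an open dense set.}
Given $v$, normalize it to a high order by $\Psi$ as in Lemma \ref{first}. Adding the $\Psi$-image of a small symmetric polynomial field of high degree changes $H$ and $g$ in any desired way in that degree. It preserves the prescribed jet. A term $\eps ux^l$ in $H$ makes $m$ finite. Then, for large $n$,
\begin{itemize}
\item a term $\eps x^{m(n+2)-1}u^{n+1}$ in $H$ changes $I_n$ at the rate $-(n+1)\alpha^{-n-2}$;
\item a term $\eps x^{m(n+1)-1}u^n$ in $g$ changes $J_n$ at the rate $\alpha^{-n-1}$.
\end{itemize}
So on a dense set $m,\nu<\infty$ and $J$ is nonconstant. Orders of vanishing are upper semicontinuous. Hence there is an open dense set $\mathcal U$ on which these properties hold and $m,\nu$ are locally constant.

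The $\Lambda_n$ are continuous on $\mathcal U$, so the sets
\[
E_M=\{v\in\mathcal U:\ |\Lambda_n|\le M^n\text{ for all }n\ge1\}
\]
are closed in $\mathcal U$. By Proposition \ref{obstr}, it suffices to show that they have empty interior.

Suppose that $v_1$ is an interior point of $E_M$. Choose $N$, at least the order of the prescribed jet, so that $j^Nv_1$ determines $m,\alpha,I_0,\dots,I_\nu$ and a nonzero coefficient of $J-J_0$. Write $j^Nv_1=j^N\Psi_*v_0$, where $v_0=v_{H,g}$ is polynomial and $\Psi$ is a composition of shears. Apply Lemmas \ref{degree} and \ref{extrap} to the constant family $\Gamma=\Psi_*v_0$. For the fields \eqref{wpm} with zero $N$-jet, we get
\begin{equation}\label{dLam}
|\delta\Lambda_j|\le C^j\|\Psi_*w_+\|\,\|\Psi_*w_-\|\qquad(j\ge1).
\end{equation}

\emph{Step 2: the choice of $f$.}
On $u=0$, equation \eqref{coh} becomes
\[
L\phi_0:=A\phi_0'+\big(2ig(x,0)-A'\big)\phi_0=\hat f(x,0),\qquad \phi_0=\hat\phi(x,0).
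\]
We claim that $\phi_0$ diverges for some $\hat f\in x^N\C[x]$. We use Malgrange's index argument \cite{Ma2}. Let $\Delta$ be a closed disc about $0$ containing no other zero of $A$. Regard $L$ as a map from $C^1(\Delta)$ to $C^0(\Delta)$, both restricted to functions holomorphic in the interior. Differentiation has index $1$, multiplication by $A$ has index $-m$, and the remaining term is compact. So $L$ has index $1-m<0$.

The range of $L$ is thus closed and proper, and it misses some polynomial $\hat f$. The formal solution for this $\hat f$ diverges, since a convergent one would continue analytically to a neighborhood of $\Delta$. Subtracting from $\hat f$ the image under $L$ of a jet of the solution, we obtain $\hat f\in x^N\C[x]$. Fix this $\hat f$.

\emph{Step 3: the contradiction.}
For $n>N$ and $0\le l<m(n+1)$, take $V=u\partial_u$ and $\hat F=x^lu^{n-2}$. Then $\|\Psi_*w_-\|\le C^n$, because $\Psi$ and its inverse are polynomial. By \eqref{dLam}, Lemma \ref{second} and \eqref{cauchy},
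\[
|\delta\Lambda_j|+|\delta J_j|\le C^{n+j}\qquad(j\ge0).
\]
Here we used $\Lambda_0=J_0$. Varying \eqref{Lam}, with $I_0$ and $I_\nu$ fixed, gives
\[
(\Lambda'\circ S)\,\delta I=\nu I_\nu S^{\nu-1}\big(\delta J-(\delta\Lambda)\circ S\big).
\]
The series $S$ and $\Lambda$ belong to the polynomial field $v_0$. They are fixed and convergent, and $\Lambda'$ is not identically zero. Hence $|\delta I_n|\le C^n$, uniformly in $l$.

On the other hand, $k\phi=x^lu^{n+1}H_u\hat\phi$, so Lemma \ref{second} gives
\[
\delta I_n=2i(n+1)\Res_{x=0}\frac{x^l\phi_0}{A^{n+1}} .
\]
Thus the coefficients of $\phi_0\,(x^m/A)^{n+1}$ of degree less than $m(n+1)$ are bounded by $C^n$. Multiplying by the polynomial $(A/x^m)^{n+1}$ gives a bound of the same form for these coefficients of $\phi_0$. As $n$ is arbitrary, $\phi_0$ converges. This contradicts Step 2.
\end{proof}

Let $\B_p\subset\B$ be the set where $c\ne0$ and $m=p+1$. It is locally closed, and hence a Baire space. The set $\B_1$ is open and dense in $\B$.

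\begin{thm}\label{sharp}
For each $p\ge1$, the normal form \eqref{NF} of a generic $v\in\B_p$ satisfies
\[
\limsup_{n\to\infty}\frac{\log|a_n|}{n\log n}=\frac1p .
\]
\end{thm}

\begin{proof}
Theorem \ref{upper} gives the upper bound. It remains to show that, for all $M$ and $0\le s<1/p$, the closed set
\[
\{v\in\B_p:\ |a_n|\le M^nn^{sn}\text{ for all }n\ge1\}
\]
has empty interior. Suppose that $v_1$ is an interior point. Take $N\ge m$, and write $j^Nv_1=j^N\Psi_*v_{H,g}$ with $H,g$ polynomial. Let $\Psi_\sigma$ be obtained from $\Psi$ by multiplying the nonlinear part of each shear by $1-\sigma$. Put
\[
\Gamma(\sigma)=(\Psi_\sigma)_*\,v_{\,(1-\sigma)H+\sigma H_0,\ (1-\sigma)g+\sigma}.
\]
The numbers $c,m,\alpha$ are constant along this family, and $\Gamma(1)=v_0:=X+\Theta$. By Lemmas \ref{degree} and \ref{extrap}, every pair \eqref{wpm} at $v_0$ with zero $N$-jet satisfies
\begin{equation}\label{da}
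|\delta a_n|\le C^nn^{sn}.
\end{equation}

Choose $V=x\partial_x+mu\partial_u$, $f=xH_0^Ne^{2i\theta}$ and $F=xH_0^Ne^{-2i\theta}$. These are admissible because $u$ divides $H_0$. We have $V(H_0)=2mH_0$ and $\phi=H_0^Ne^{2i\theta}(2i+X)^{-1}x$. Lemma \ref{second} gives
\[
\delta H=-Q\,V(H_0),\qquad Q=H_0^{2N}\sum_{j\ge0}\Big(\frac i2\Big)^jx\,X^j(x).
\]
Pulling back by $\exp(\eps QV)$ restores $H_0$ and changes $a$ to $1+\eps\dv(QV)$. So $\delta a=\pi(\dv(QV))$. The term $j=2l$ of $Q$ has weight $n=4mN+2+2lp$. For this $n$,
\begin{equation}\label{cong}
\delta a_n\,x^n\equiv(n+m+1)\,(-4)^{-l}H_0^{2N}\,x\,X^{2l}(x)\pmod{X\C[x,u]} .
\end{equation}

Introduce complex coordinates $\xi,\eta$ by
\[
x=\lambda_1\xi,\qquad u+\frac{\alpha x^m}{2c}=\lambda_2\eta,\qquad\text{where}\quad \alpha^2\lambda_1^{2m}=-4c,\quad c\lambda_2^2=1 .
\]
Then $H_0=\eta^2+\xi^{2m}$ and $\lambda_1\lambda_2X=2\eta\partial_\xi-2m\xi^{2m-1}\partial_\eta$. Let $(\xi(\tau),\eta(\tau))$ be the real periodic orbit of the latter field through $(1,0)$. On it, $H_0=1$ and $|\xi|\le1$. Integration over a period annihilates $X\C[x,u]$. Integrating \eqref{cong}, and then integrating by parts $l$ times, we find
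\[
|\delta a_n|\ge C^{-l}\oint\big(\xi^{(l)}(\tau)\big)^2\,d\tau\qquad(l\geq1).
\]

The function $\xi$ is not entire. Indeed, $\rho(t)=\xi(it)$ solves $\rho''=4m\rho^{2m-1}$ with $\rho(0)=1$ and $\rho'(0)=0$. This solution blows up in finite time, since $m\ge2$. Periodicity gives $\sup|\xi^{(l)}|\le C\|\xi^{(l+1)}\|_{L^2}$ for $l\ge1$. It follows that $\|\xi^{(l)}\|_{L^2}\ge C^{-l}\,l!$ for infinitely many $l$. For these $l$,
\[
|\delta a_n|\ge C^{-l}(l!)^2,\qquad n=2lp+O(1).
\]
This contradicts \eqref{da}, because $s<1/p$.
\end{proof}

\begin{rem}
No other style of volume-preserving normal form lowers the exponent. Suppose that $v$ is equivalent to $v_{H,g}$, and that the coefficients of $H$ of weight $n$ are bounded by $C^nn^{sn}$ with $s\ge0$. The series $a$ does not depend on $g$. Apply Lemma \ref{uniform} to the truncation of $H$ at weight $2m+n$, with $g=1$ and $r$ a small multiple of $n^{-s}$. This gives $|a_n|\le C^nn^{sn}$. Hence $s\ge1/p$ for a generic $v\in\B_p$.
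\end{rem}

\end{document}
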